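\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\A}{\mathrm{A}}
\newcommand{\Sy}{\mathrm{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Soc}{\mathrm{Soc}}
\newcommand{\Rad}{\mathrm{Rad}}
\newcommand{\Frat}{\mathrm{Frat}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\ov}{\overline}

\begin{document}
\title[Vertex-primitive digraphs of $E_7(q)$ and $E_8(q)$]{A short proof of the bound $s\leqslant 2$ for vertex-primitive $s$-arc-transitive digraphs of $E_7(q)$ and $E_8(q)$}
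\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Giudici and Xia asked whether $s$ is bounded for vertex-primitive $s$-arc-transitive digraphs other than directed cycles. Chen and Yin recently obtained $s\leqslant2$ for almost simple groups with socle $E_7(q)$ or $E_8(q)$, together with a list of the vertex stabilisers that might occur when $s=2$. Their proof treats the maximal subgroups type by type, often by computer. We give a shorter proof, in which whole families of maximal subgroups are treated at once and no machine computation is needed. It also removes two families from the list.

\bigskip
\noindent{\bf Key words:} $s$-arc-transitive digraph, primitive group, exceptional group of Lie type, group factorisation.\\
{\bf 2020 Mathematics Subject Classification:} 20B25, 20D06, 05C25.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a \emph{digraph} $\Gamma$ we mean a finite set of vertices with a non-empty, irreflexive and antisymmetric relation $\to$. An \emph{$s$-arc} is a sequence of vertices $v_0\to v_1\to\dots\to v_s$. Given $G\leqslant\Aut(\Gamma)$, we call $\Gamma$ \emph{$(G,s)$-arc-transitive} when the $s$-arcs form one $G$-orbit, and \emph{$G$-vertex-primitive} when $G$ is primitive on the vertices. For a vertex-transitive group, transitivity on $(s+1)$-arcs implies transitivity on $s$-arcs.

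Praeger \cite{Praeger} constructed $s$-arc-transitive digraphs of every valency for every $s$. Vertex-primitive examples with $s\geqslant2$, other than directed cycles, were first found by Giudici, Li and Xia \cite{GLX17}. Giudici and Xia \cite{GX} then asked whether $s$ is bounded for such digraphs, and reduced the question to almost simple groups. Among the exceptional groups of Lie type, the Suzuki and small Ree groups have $s\leqslant1$ by \cite{CGP}. The bound $s\leqslant 2$ was proved for $E_7(q)$ and $E_8(q)$ by Chen and Yin \cite{CY}, and for the remaining families in their earlier paper \cite{YC}.

We give a new proof of the main theorem of \cite{CY}, in a slightly sharper form.

\begin{theorem}\label{main}
Let $\Gamma$ be a $G$-vertex-primitive $(G,s)$-arc-transitive digraph, where $G$ is almost simple and its socle $L$ is an exceptional group of Lie type. Let $v$ be a vertex.
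\begin{enumerate}[\rm(a)]
\item If $L=E_7(q)$ or $E_8(q)$, then $s\leqslant2$, and if $s=2$ then $L_v$ appears in Table~\ref{t:E78}.
\item If $L$ is of any other type and $s=2$, then $L_v$ appears in Table~\ref{t:other}.
\end{enumerate}
\end{theorem}

Part (a) is what is proved here, and no result of \cite{CY} is used for it. Part (b) records the cases left open by \cite{CGP,YC}, as tabulated in \cite{CY}. Like \cite{CY}, we take it from those two papers and do not reprove it.

Table~\ref{t:E78} omits two torus normalisers that remain as candidates in \cite{CY}. To obtain the table one must also exclude, already for $s=2$, the stabilisers of type $A_1A_1$ in $E_7(q)$ and of types $A_1A_2^\epsilon$, $G_2F_4$, $A_1G_2(q^2)$ and $A_1G_2^2$ in $E_8(q)$. The arguments for these types in \cite{CY} use $3$-arc-transitivity, and ours do not.

As in the earlier work, we start from the factorisation $G_v=G_{uv}G_{vw}$ given by a $2$-arc $u\to v\to w$, and from the classification of the maximal subgroups of $G$. Three observations shorten the proof.
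\begin{itemize}
\item An element taking $(u,v)$ to $(v,w)$ cannot map a nontrivial normal subgroup of $G_{uv}$ to one of its $G_v$-conjugates (Lemma~\ref{key}). The normaliser of a Sylow torus controls fusion in that torus, so the tori belonging to adjacent vertices meet trivially. This replaces the module computations for torus normalisers.
\item The Frattini argument shows that $G_{uv}$ and $G_{vw}$ induce groups with the same insoluble composition factors on a large normal quasisimple subgroup of $G_v$. A single theorem on factorisations then covers almost all such stabilisers.
\item Parabolic stabilisers are excluded by one inner product in the reflection representation of the Weyl group. No double cosets have to be listed.
\end{itemize}
For stabilisers with several isomorphic factors we follow the method of \cite{GLX19}, also used in \cite{CY}, which combines prime divisors with Scott's lemma.

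\section{Preliminaries}

For a finite group $X$ we write $\pi(X)$ for the set of primes dividing $|X|$, $\Rad(X)$ for the soluble radical, $X^{(\infty)}$ for the last term of the derived series, and $\Frat(X)$ for the Frattini subgroup. For a prime $r$, the largest normal $r$-subgroup is $O_r(X)$, the subgroup generated by all $r$-elements is $O^{r'}(X)$, and $n_r$ is the $r$-part of an integer $n$. Composition factors are counted with multiplicity.

Throughout, $q=p^f$ with $p$ prime, $d=(2,q-1)$, $\epsilon=\pm1$ and $e=(3,q-\epsilon)$. A superscript $\epsilon$ denotes the untwisted group for $\epsilon=+1$ and the twisted one for $\epsilon=-1$.

\subsection{Number-theoretic results}

For $i\geqslant3$ and $(q,i)\neq(2,6)$, let $r_i$ be a primitive prime divisor of $p^{if}-1$, except that $r_3=7$ when $q=4$. Such a prime exists by Zsigmondy's theorem. In all cases $q$ has order $i$ modulo $r_i$, so $r_i\equiv1\pmod i$, and $r_i$ does not divide $f$.

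\begin{lemma}\label{lte}
If an odd prime $r$ divides $q^i-\epsilon$, then $(q^i-\epsilon)_r>f_r$. If $q$ is odd, then $(q^2-1)_2\geqslant8f_2$.
\end{lemma}
\begin{proof}
Put $q_0=p^{f/f_r}$. By Fermat's theorem $r$ divides $q_0^i-\epsilon$, and lifting the exponent gives $(q^i-\epsilon)_r=(q_0^i-\epsilon)_rf_r$. Likewise $(q^2-1)_2=(p^2-1)_2f_2$.
\end{proof}

\subsection{Group-theoretic results}

We quote two consequences of the classification of finite simple groups.

\begin{theorem}[{\cite[Lemmas 2.6 and 2.7]{YFX}}]\label{fact}
Let $X=X_1X_2$ be almost simple with socle $S$, where $X_1$ and $X_2$ are core-free subgroups with the same insoluble composition factors. Then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $S$ is $\PSL_2(q)$, $\PSL_3(3)$, $\PSL_3(4)$, $\PSL_3(8)$, $\PSU_3(8)$, $\PSU_4(2)$, $\M_{11}$, $\M_{12}$ or $\Sp_4(2^a)$;
\item $S=\POm_8^+(q)=(X_1\cap S)(X_2\cap S)$ with $X_1\cap S\cong X_2\cap S\cong\Omega_7(q)$, and $X$ involves no triality automorphism.
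\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Corollary 5 and Table 10.7]{LPS}}]\label{primes}
Let $S$ be one of the simple groups $\PSL_2(q)$, $\PSL_3^\epsilon(q)$, $\PSL_5^\epsilon(q)$, $\POm_8^+(q)$, ${}^3\!D_4(q)$, or $G_2(q)$ with $q>3$. If $J<S$ and $\pi(J)=\pi(S)$, then one of the following holds:
\begin{enumerate}[\rm(a)]
\item $(S,J)=(\PSL_2(9),\A_5)$;
\item $(S,J)$ is $(\PSU_3(3),\PSL_2(7))$, $(\PSU_3(5),\A_7)$ or $(\PSU_5(2),\PSL_2(11))$;
\item $S=\POm_8^+(q)$, and $J$ lies in a subgroup $\Omega_7(q)$ or, when $q=2$, in $\A_9$ or $2^6{:}\A_8$.
\end{enumerate}
\end{theorem}

We also use Dickson's list of the subgroups of $\PSL_2(q)$, and Scott's lemma \cite[Theorem 4.16]{PS}. The latter says that a subdirect subgroup of a product of nonabelian simple groups is a product of full diagonal subgroups, one for each part of some partition of the factors.

\subsection{Graph-theoretic results}\label{s:graph}

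In this subsection $\Gamma$ is any $G$-vertex-primitive $(G,2)$-arc-transitive digraph. Fix a $2$-arc $u\to v\to w$ and $g\in G$ with $(u,v)^g=(v,w)$, and put
\[
H=G_v,\qquad A=G_{uv},\qquad B=G_{vw}=A^g,\qquad k=|H:A|=|H:B|.
\]
Thus $H$ is maximal and core-free, and $k$ is the valency. Since $A$ is transitive on the out-neighbours of $v$, we have $H=AB$ (see \cite[Lemma 2.2]{GX}). Hence $H=AB^h$ for all $h\in H$. Reversing the arcs interchanges $A$ and $B$, so each statement about $A$ has a counterpart for $B$.

The first lemma collects standard facts.

\begin{lemma}\label{basic}
\begin{enumerate}[\rm(a)]
\item If $\Gamma$ is $(G,s)$-arc-transitive, then $k^s$ divides $|H|$.
\item If $N\trianglelefteq H$, then $|N:A\cap N|$ divides $k$, and every prime $r$ with $|N|_r>|H:N|_r$ divides $|A\cap N|$.
\item Let $H$ be transitive on a set $\Omega$, and let $\Delta,\Delta'\subseteq\Omega$ be invariant under $A$ and $B$ respectively. Then $|\Delta^h\cap\Delta'|=|\Delta||\Delta'|/|\Omega|$ for all $h\in H$.
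\item If $H$ is $2$-transitive on $\Omega$, then $A$ or $B$ is transitive on $\Omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $H$ is transitive on the $k^s$ $s$-arcs starting at $v$, which gives (a). In (b) the index is $|AN:A|$. If $r\nmid|A\cap N|$, then $|N|_r$ divides $k$, so $|N|_r^2\leqslant|H|_r$ by (a). In (c), writing $h=ab$ with $a\in A$ and $b\in B$ shows that $|\Delta^h\cap\Delta'|$ is independent of $h$, so it equals its average. For (d), the characters $1_A^H$ and $1_B^H$ have inner product $1$. They cannot both contain the nontrivial constituent of the permutation character on $\Omega$.
\end{proof}

The next lemma extends \cite[Lemma 2.14]{GLX19}, which concerns normal subgroups of $H$ normalised by $g$.

\begin{lemma}\label{key}
If $N\trianglelefteq A$ and $N^g$ is conjugate to $N$ in $H$, then $N=1$.
\end{lemma}
\begin{proof}
Write $N=N^{gh}$ with $h\in H$. Then $N$ is normalised by $A$ and by $B^h$, hence by $AB^h=H$. Therefore $N^g=N^{h^{-1}}=N$. So $N$ is normal in $\langle H,g\rangle=G$, and $N=1$ because $H$ is core-free.
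\end{proof}

For quasisimple $M$, the following argument is familiar from \cite{YFX,YC}.

\begin{lemma}\label{chief}
Let $Z<M$ be normal subgroups of $H$ with $Z\leqslant\Frat(M)$. If $|M:Z|$ divides neither $|Z|$ nor $|H:M|$, then $A$ has no chief factor of order $|M:Z|$.
\end{lemma}
\begin{proof}
Let $Y$ be $A$ or $B$, and suppose that $N\trianglelefteq Y$ has a $Y$-chief factor of order $|M:Z|$. By the Jordan--H\"older theorem, this factor occurs in the middle section of the series $1\leqslant N\cap Z\leqslant N\cap M\leqslant N$. Hence $(N\cap M)Z=M$. It follows that $M\leqslant N$ and that $M/Z$ is a chief factor of $Y$.

If the lemma fails, we may apply this first to $N=Y=A$, and then to $N=M^g$ and $Y=B$. We obtain $M\leqslant A$ and $M^g=M$, contrary to Lemma~\ref{key}.
\end{proof}

\begin{lemma}\label{diag}
Let $M=K_1\times K_2\trianglelefteq H$, where $K_1\cong K_2$ is a simple group $\PSL_2(q)$ or $G_2(q)$. Then $A$ and $B$ cannot both normalise full diagonal subgroups of $M$.
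\end{lemma}
\begin{proof}
Let $\Omega_i$ be the set of Sylow $p$-subgroups of $K_i$. Then $H$ is transitive on the set $\Omega_1\times\Omega_2$ of Sylow $p$-subgroups of $M$. For a full diagonal subgroup $D$, those members that contain a Sylow $p$-subgroup of $D$ form the graph of a bijection $\Omega_1\to\Omega_2$ induced by an isomorphism.

Suppose that $A$ and $B$ preserve such graphs $\Delta$ and $\Delta'$. Lemma~\ref{basic}(c) gives $|\Delta^h\cap\Delta'|=1$ for all $h\in H$. By the Bruhat decomposition, however, $K_2$ is transitive on ordered pairs of Sylow $p$-subgroups with trivial intersection. The two bijections send such a pair in $\Omega_1$ to two such pairs in $\Omega_2$. Hence $|\Delta^h\cap\Delta'|\geqslant2$ for some $h\in K_2$, a contradiction.
\end{proof}

\begin{lemma}\label{psl2}
Let $K\trianglelefteq H$ with $K\cong\PSL_2(q)$ and $p\geqslant5$. If each of $A$ and $B$ induces an inner automorphism of order $p$ on $K$, then one of them induces all inner automorphisms of $K$.
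\end{lemma}
\begin{proof}
By Lemma~\ref{basic}(d) we may assume that $A$ is transitive on the $q+1$ Sylow $p$-subgroups of $K$. The group of inner automorphisms induced by $A$ then meets each of them nontrivially. By Dickson's list it is all of $\PSL_2(q)$.
\end{proof}

Almost simple stabilisers are covered by a general result from \cite{GLX19}, which we quote in the form given in \cite{YFX}.

\begin{lemma}[{\cite[Lemma 3.3(a)]{YFX}}]\label{as}
If $H$ is almost simple, then $\Gamma$ is not $(G,3)$-arc-transitive, and $\Soc(H)$ is $\A_6$, $\M_{12}$, $\Sp_4(2^a)$ or $\POm_8^+(q_0)$ for some $a$ or $q_0$.
\end{lemma}

\section{Proof of Theorem \ref{main}}

We fix the following setting for the whole section.

\begin{hypothesis}\label{hyp}
The group $G$ is almost simple with socle $L=E_\ell(q)$, where $\ell\in\{7,8\}$, and $\Gamma$ is a $G$-vertex-primitive $(G,2)$-arc-transitive digraph. The notation $u,v,w,g,H,A,B,k$ is that of Subsection~\ref{s:graph}, with $g\in L$.
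\end{hypothesis}

We may take $g\in L$, as observed in \cite[Corollary 2.11]{GX}. Indeed, $G=HL=(AL)(AL)^g$, and no group is a product of two conjugates of a proper subgroup, so $G=AL$.

Let $\bG$ be the adjoint algebraic group, with Frobenius map $\sigma$ such that $L=(\bG^\sigma)'$, and let $W$ be its Weyl group. Note that $|G:G\cap\bG^\sigma|$ divides $f$. By \cite[Theorem 2]{LS90}, \cite[Tables 5.1 and 5.2]{LSS} and \cite[Theorem 1]{CLSS}, one of the following holds.
\begin{enumerate}[\rm(I)]
\item $H$ is parabolic.
\item $H$ is the normaliser of a $\sigma$-stable maximal torus $\bT$ whose order polynomial is a power of the cyclotomic polynomial $\Phi_m$. Here $m\in\{1,2\}$, or $\ell=8$ and $m\in\{3,4,5,6,10,12,15,30\}$. Moreover, $q\geqslant5$ if $m=1$, and $q>2$ if $m=6$.
\item $H$ has a normal quasisimple subgroup $K$, with $S=K/Z(K)$ as in Table~\ref{t:one}.
\item $H$ has a normal subgroup $M$ that is a central product of $t\geqslant2$ factors, with $M/Z(M)\cong S^t$ as in Table~\ref{t:many}. The group $H$ permutes the factors $2$-transitively, as $\Sy_2$, $\Sy_4$, $\PSL_3(2)$ or $\AGL_3(2)$.
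\item Either $\ell=8$, $p\geqslant7$ and $F^*(H)$ is $\A_5\times\PSL_2(q)$ or $\A_5\times\A_6$, or $\ell=7$, $p\geqslant5$ and $F^*(H)=\PSL_2(q)\times\PSL_2(q)$.
\item $\ell=8$, $f\leqslant2$, and $L_v$ is $5^3.\SL_3(5)$ or $2^{5+10}.\SL_5(2)$.
\item $H$ is almost simple and does not fall under (III).
\end{enumerate}

\begin{table}[ht]
\centering
\caption{Case (III). Where two primes are given, they correspond to $\epsilon=+1$ and $\epsilon=-1$. A dash means that $H/K$ is soluble.}\label{t:one}
\begin{tabular}{lll@{\qquad\quad}lll}
\toprule
Type in $E_7(q)$&$S$&$r$&Type in $E_8(q)$&$S$&$r$\\
\midrule
$A_1D_6$&$\POm_{12}^+(q)$&$r_{10}$&$A_1E_7$&$E_7(q)$&$r_{18}$\\
$A_2^\epsilon A_5^\epsilon$&$\PSL_6^\epsilon(q)$&$r_5,r_{10}$&$A_2^\epsilon E_6^\epsilon$&$E_6^\epsilon(q)$&$r_9,r_{18}$\\
$A_1^3D_4$&$\POm_8^+(q)$&$r_3$&$G_2F_4$&$F_4(q)$&$r_{12}$\\
$A_1(q^3)\,{}^3\!D_4$&${}^3\!D_4(q)$&$r_{12}$&$A_1A_2^\epsilon$, $p\geqslant5$&$\PSL_3^\epsilon(q)$&$r_3,r_6$\\
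$A_1F_4$&$F_4(q)$&$r_{12}$&$A_1G_2(q^2)$&$G_2(q^2)$&$r_{12}$\\
$A_1G_2$, $p\geqslant3$&$G_2(q)$&$r_3$&$D_8$&$\POm_{16}^+(q)$&--\\
$G_2C_3$&$\PSp_6(q)$&$r_4$&$A_8^\epsilon$&$\PSL_9^\epsilon(q)$&--\\
$A_7^\epsilon$&$\PSL_8^\epsilon(q)$&--&${}^2\!A_4(q^2)$&$\PSU_5(q^2)$&--\\
$E_6^\epsilon T_1$&$E_6^\epsilon(q)$&--&${}^2\!A_2(q^4)$&$\PSU_3(q^4)$&--\\
$A_1(q^7)$&$\PSL_2(q^7)$&--&$D_4(q^2)$&$\POm_8^+(q^2)$&--\\
$2^2\times D_4$&$\POm_8^+(q)$&--&${}^3\!D_4(q^2)$&${}^3\!D_4(q^2)$&--\\
subfield&$E_7(q_0)$&--&subfield&$E_8(q_0)$&--\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{Case (IV). The integer $n=|H|/|S|^t$ divides $cf$.}\label{t:many}
\begin{tabular}{lllll}
\toprule
Row&Type&$S$&$t$&$c$\\
\midrule
1&$A_1^7$ in $E_7(q)$, $q\geqslant3$&$\PSL_2(q)$&7&$168d^7$\\
2&$A_1^8$ in $E_8(q)$, $q\geqslant3$&$\PSL_2(q)$&8&$1344d^8$\\
3&$A_1G_2^2$ in $E_8(q)$, $q>3$ odd&$G_2(q)$&2&$2q(q^2-1)$\\
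\midrule
4&$(A_4^\epsilon)^2$ in $E_8(q)$&$\PSL_5^\epsilon(q)$&2&$4(5,q-\epsilon)^2$\\
5&$D_4^2$ in $E_8(q)$&$\POm_8^+(q)$&2&$12d^4$\\
6&$({}^3\!D_4)^2$ in $E_8(q)$&${}^3\!D_4(q)$&2&$6$\\
7&${}^2\!A_2(q^2)^2$ in $E_8(q)$&$\PSU_3(q^2)$&2&$8$\\
8&$(A_2^\epsilon)^4$ in $E_8(q)$&$\PSL_3^\epsilon(q)$&4&$48e^4$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Parabolic maximal subgroups}

\begin{lemma}\label{l:par}
Under Hypothesis~\ref{hyp}, case {\rm(I)} is impossible.
\end{lemma}
\begin{proof}
Let $\lambda$ be the fundamental weight corresponding to the maximal parabolic subgroup $L_v$. Identify $v$ with $\lambda$, and the images of $v$ under the Weyl group with the orbit $\lambda^W$. By the Bruhat decomposition, every pair of vertices is $L$-conjugate to a pair in $\lambda^W$, and two pairs in $\lambda^W$ are $L$-conjugate only if they are $W$-conjugate. The same holds with $G$ in place of $L$, since the standard diagonal and field automorphisms fix $\lambda^W$ pointwise.

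We can therefore choose $x\in W$ such that $\mu\to\lambda\to\nu$, where $\mu^x=\lambda$ and $\lambda^x=\nu$. For each $y\in W_\lambda$ the sequence $\mu\to\lambda\to\nu^y$ is a $2$-arc. Hence the inner product $\langle\mu,\nu^y\rangle$ does not depend on $y$.

Let $\Sigma_1,\Sigma_2,\dots$ be the irreducible components of the system of roots orthogonal to $\lambda$. Their ranks are pairwise distinct, as one sees by deleting a node from the diagram $E_\ell$. Their spans $V_i$ form an orthogonal decomposition of $\lambda^\perp$. Let $\mu_i$ and $\nu_i$ be the projections of $\mu$ and $\nu$ to $V_i$. Then $\langle\mu_i,\nu_i^y\rangle$ is constant for $y\in W(\Sigma_i)$, and its average is $0$. As $W(\Sigma_i)$ is irreducible on $V_i$, it follows that $\mu_i=0$ or $\nu_i=0$.

Suppose that $(\mu_i,\nu_i)\neq(0,0)$ for some $i$, and choose such an $i$ with $\dim V_i$ maximal. The roots orthogonal to $\mu$ and $\lambda$ form one root system, and those orthogonal to $\lambda$ and $\nu$ form another. Exactly one of the two has a component of rank $\dim V_i$. This is absurd, because $x$ maps the first onto the second.

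So all $\nu_i$ vanish and $\nu=-\lambda$. Then $x$ reverses the arc $\lambda\to\nu$, contradicting antisymmetry.
\end{proof}

\subsection{Normalisers of maximal tori}

\begin{lemma}\label{l:tori}
Under Hypothesis~\ref{hyp}, case {\rm(II)} is impossible.
\end{lemma}
\begin{proof}
Put $T=\bT^\sigma\cap G\trianglelefteq H$. We first show that
\begin{equation}\label{e:TI}
T\cap T^g=1.
\end{equation}
Let $N=T^{g^{-1}}\cap T$, so that $N\trianglelefteq A$ and $N^g=T\cap T^g$. We use the standard argument for control of fusion (compare \cite[Proposition 5.11]{Malle}). Both $\bT$ and $\bT^g$ are Sylow $\Phi_m$-tori of the connected reductive group $\mathbf C=C_{\bG}(N^g)^\circ$. By the Brou\'e--Malle Sylow theorem \cite[Theorem 25.11]{MT}, there is $y\in\mathbf C^\sigma$ with $\bT^{gy}=\bT$. Now $gy\in N_{\bG^\sigma}(\bT)=\bT^\sigma N_L(\bT)$, so $N^g=N^{gy}$ is conjugate to $N$ under $N_L(\bT)\leqslant H$. Lemma~\ref{key} gives \eqref{e:TI}.

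By \eqref{e:TI}, the group $(A\cap T)^g$ embeds in $H/T$. Hence $|A|$ divides $|H:T|^2$. Since $|H|$ divides $|A|^2$, we conclude that
\begin{equation}\label{e:cube}
|T|\ \text{ divides }\ |H:T|^3.
\end{equation}

\smallskip\noindent{\bf Case 1: $m\geqslant3$.}
Here $|H:T|$ divides $f|N_L(\bT):T|$. By \cite[Table 5.2]{LSS}, the index $|N_L(\bT):T|$ has no prime divisor greater than $5$, and it is $2^{10}\cdot3^2\cdot5$ when $m=4$. So $r_m$ divides $|T|$ but not $|H:T|$, unless $m=4$ and $r_4=5$. In that case $|T|_5\geqslant5^4$ and $|H:T|_5=5$. Either way \eqref{e:cube} fails.

\smallskip\noindent{\bf Case 2: $m\leqslant2$.}
Now $|\bT^\sigma|=(q-\epsilon)^\ell$ with $q-\epsilon\geqslant3$, and $H/T$ is an extension of $W$ by a cyclic group of order dividing $f$. The group $H/\Rad(H)\cong W/Z(W)$ is $\Sp_6(2)$ or $\Omega_8^+(2).2$. Call its socle $S$.

The images of $A$ and $B$ in this group have the same insoluble composition factors. By Theorem~\ref{fact}, either both images contain $S$, or $\ell=8$ and they meet $S$ in non-conjugate subgroups $\Sp_6(2)$. In both situations the soluble radical of each image has order at most $2$. Thus $\Rad(B)T/T$ has a $B$-invariant series with cyclic factors, and so it is centralised by the perfect group $B^{(\infty)}$.

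The group $E=(A\cap T)^g$ is abelian and normal in $B$, so $[E,B^{(\infty)}]\leqslant E\cap T=1$ by \eqref{e:TI}. Therefore $A^{(\infty)}$ centralises $A\cap T$. By symmetry, $B^{(\infty)}$ centralises $B\cap T$.

The group $S$ is transitive on the pairs $\{\pm\alpha\}$ of roots. When $\ell=8$, the stabiliser of a pair lies in one of the three classes of subgroups $\Sp_6(2)$, and the subgroups in the other two classes are transitive on the pairs. So we may assume that $A^{(\infty)}$ is transitive on the pairs of roots.

Let $x\in A\cap T$. Then there is a scalar $z$ with $\alpha(x)=z^{\pm1}$ for every root $\alpha$. Choose three roots whose pairwise differences are roots, which is possible in a subsystem $A_3$. Two of them agree at $x$, so $z=1$. As $\bG$ is adjoint, $x=1$.

Thus $A\cap T=1$ and $|T|$ divides $k$. By Lemma~\ref{basic}(a), $|T|$ divides $|H:T|$, and hence divides $|W|f$. Recall that $|W|$ is $2^{10}\cdot3^4\cdot5\cdot7$ or $2^{14}\cdot3^5\cdot5^2\cdot7$. If an odd prime $r$ divides $q-\epsilon$, then Lemma~\ref{lte} gives $|T|_r>r^6f_r>|W|_rf_r$. Otherwise $q-\epsilon=2^a$ with $a\geqslant2$. Then $f\leqslant2^{a-2}$, and so $|T|\geqslant2^{a\ell-1}\geqslant2^{2\ell-1}f>|W|_2f$. Both alternatives are contradictory.
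\end{proof}

\subsection{Subgroups with a normal quasisimple subgroup}

\begin{lemma}\label{l:one}
Under Hypothesis~\ref{hyp}, case {\rm(III)} is impossible.
\end{lemma}
\begin{proof}
Let $X=H/C_H(K)$, an almost simple group with socle $S$, and use bars for images in $X$. In each entry of Table~\ref{t:one}, $|S|$ divides neither $|Z(K)|$ nor $|H:K|$. So $\ov A$ and $\ov B$ are core-free by Lemma~\ref{chief}.

If $S=\PSL_2(q^7)$, then $|H:K|$ divides $14f$, so $r_7r_{14}$ divides $|A\cap K|$ by Lemma~\ref{basic}(b). Dickson's list gives $K\leqslant A$, a contradiction.

For the other entries, except $S=\PSp_6(q)$ with $q\geqslant4$, we claim that $\ov A$ and $\ov B$ have the same insoluble composition factors. If $H/K$ is soluble, then so is $C_H(K)$, and the claim follows from $A\cong B$.

Otherwise let $r$ be the prime in the table. It divides $|S|$ but neither $|H:K|$ nor $|Z(K)|$, and the Sylow $r$-subgroups of $S$ are cyclic. The groups $A_0=O^{r'}(A)$ and $B_0=O^{r'}(B)$ are nontrivial, isomorphic and contained in $K$. If $R$ is a Sylow $r$-subgroup of $A$, the Frattini argument gives
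\begin{equation}\label{e:fr}
\ov A=\ov{A_0}\,N_{\ov A}(\ov R),
\end{equation}
and similarly for $B$.

The centraliser in $S$ of an element of order $r$ lies in a maximal torus, unless $S=\PSp_6(q)$, where it is the image of $\mathrm{C}_{q^2+1}\times\Sp_2(q)$. So $N_X(\ov R)$ is soluble, apart from the excepted case. By \eqref{e:fr}, the insoluble composition factors of $\ov A$ are those of $A_0$. Likewise those of $\ov B$ are those of $B_0$, and the claim follows.

Theorem~\ref{fact} now leaves only the three entries with $S$ of type $D_4$. In each of these $H$ induces a triality automorphism on $S$ (see \cite{CLSS,LSS}), so Theorem~\ref{fact} excludes them too.

Finally let $S=\PSp_6(q)$ with $q\geqslant4$. The primes $r_3$ and $r_6$ divide $|X|$ but not $|N_X(\ov R)|$. By $X=\ov A\,\ov B$ and \eqref{e:fr}, each of them divides $|A_0|=|B_0|$. So does $r_4$. But no maximal subgroup of $S$ has order divisible by $r_3r_4r_6$ \cite[Tables 8.28 and 8.29]{BHR}. Hence $\ov{A_0}=S$, a contradiction.
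\end{proof}

\subsection{Subgroups with several permuted factors}

In this subsection we are in case (IV). We put $s=2$ in rows 1--3 of Table~\ref{t:many} and $s=3$ in rows 4--8. Assuming that $\Gamma$ is $(G,s)$-arc-transitive, we derive a contradiction. Write $Z=Z(M)$. By Lemma~\ref{basic}(d), we may suppose that $A$ is transitive on the $t$ factors.

\begin{lemma}\label{l:many}
In case {\rm(IV)} with $S$ simple, $\Gamma$ is not $(G,s)$-arc-transitive.
\end{lemma}
\begin{proof}
For $r\in\pi(S)$, the order formulae give $c_r\leqslant|S|_r^{t-1}$ and, with Lemma~\ref{lte}, $f_r<|S|_r$. Hence
\begin{equation}\label{e:n}
n_r<|S|_r^t\qquad\text{for all }r\in\pi(S).
\end{equation}
Put $D=(A\cap M)Z/Z\leqslant S^t$ and $\iota=|S^t:D|$. By Lemma~\ref{basic}(a) and (b),
\begin{equation}\label{e:iota}
\iota^s\ \text{ divides }\ |S|^tn.
\end{equation}
The $t$ projections of $D$ are all isomorphic to one subgroup $J\leqslant S$, and $|S:J|^t$ divides $\iota$. So \eqref{e:n} and \eqref{e:iota} give $\pi(J)=\pi(S)$.

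\smallskip\noindent{\bf Step 1: $J=S$.}
Otherwise Theorem~\ref{primes} applies. In parts (b) and (c) of that theorem we have $s=3$. Take $r=3$, $5$, $3$ or $r_4$ according as $S$ is $\PSU_3(3)$, $\PSU_3(5)$, $\PSU_5(2)$ or $\POm_8^+(q)$. Then $|S:J|_r^2\geqslant|S|_r$, so \eqref{e:iota} gives $|S|_r^{t/2}\leqslant n_r$. This is false, since $n_r\leqslant3<|S|_r$.

In part (a) we have $q=9$ and $t\in\{7,8\}$. By Scott's lemma, $D\cong\A_5^j$ for some $j\leqslant t$. Since $|H|_3=3^{2t+1}$, \eqref{e:iota} gives $2(2t-j)\leqslant2t+1$, so $j=t$. Therefore $A$, and hence $B$, has $t$ composition factors $\A_5$ and none isomorphic to $\A_6$. As $H/M$ has no section $\A_5$, all $t$ projections of $(B\cap M)Z/Z$ are isomorphic to $\A_5$.

Let $\Omega$ be the set of the $12t$ subgroups $\A_5$ of the simple factors of $M/Z$. A maximal torus in $L_v$ induces outer diagonal automorphisms on each factor, so $H$ is transitive on $\Omega$. Each of $A$ and $B$ preserves a subset of size $t$. Lemma~\ref{basic}(c) says that $t/12$ is an integer, which is false.

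\smallskip\noindent{\bf Step 2: the diagonals.}
By Scott's lemma, $D\cong S^{t/b}$, where $A$ preserves a partition of the factors into parts of size $b$. If $b=1$, then $A$ has a chief factor of order $|S|^t$, contrary to \eqref{e:n} and Lemma~\ref{chief}. So $b\geqslant2$, and $\iota=|S|^{t-t/b}$.

In rows 4--8, \eqref{e:iota} shows that $|S|^{t/2}$ divides $n$. But $|S|_p^{t/2}\geqslant q^6>16f\geqslant n_p$.

In rows 1 and 2, \eqref{e:iota} shows that $|S|^{t-2t/b}$ divides $n$. Since $n_p\leqslant64f<q^4$, this forces $t=8$ and $b=2$. The image of $A$ in $\AGL_3(2)$ is then imprimitive, so it has order prime to $7$ and is soluble. Thus $A$ has exactly four composition factors $S$, and $B$ induces a $7$-cycle on the factors of $M$.

By Scott's lemma, the projection of $(B\cap M)Z/Z$ to the seven factors in this cycle has $0$, $1$ or $7$ composition factors $S$. The eighth factor and $H/M$ contribute at most one each. So $B$ does not have exactly four composition factors $S$, contradicting $A\cong B$.

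In row 3 we have $M=K_1\times K_2$, and $D=A\cap M$ is a full diagonal subgroup. Since $|S|\nmid|H:M|$, the simple group $D^g\trianglelefteq B$ lies in $M$. It is therefore $K_1$, $K_2$ or a full diagonal subgroup.

Restrict the adjoint module of $\bG$ through $A_1G_2G_2<F_4G_2$, using \cite[Tables 10.1 and 10.2]{LS04}. Its Brauer character on $M$ is
\[
3+5(\chi_1+\chi_2)+3\chi_1\chi_2+\psi_1+\psi_2,
\]
where $\chi_i$ and $\psi_i$ are the characters of degrees $7$ and $14$ of $K_i$. These take the values $-1$ and $-2$ on involutions. So an involution in $K_1$ or $K_2$ has trace $24$, while a diagonal involution has trace $-8$. Hence $D^g$ is diagonal, contradicting Lemma~\ref{diag}.
\end{proof}

\begin{lemma}\label{l:sol}
In case {\rm(IV)} with $S$ soluble, $\Gamma$ is not $(G,s)$-arc-transitive.
\end{lemma}
\begin{proof}
Either $S=\PSL_2(3)$ with $t\in\{7,8\}$, or $S=\PSU_3(2)$ with $t=4$. Let $r=2$ in the first case and $r=3$ in the second, and put $Q=O_r(M)$. Then $Z=\Frat(Q)$ and $Q/Z=V_1\oplus\dots\oplus V_t$ with $|V_i|=r^2$. Also $M/Q=Y_1\times\dots\times Y_t$, where $Y_i\cong\mathrm{C}_3$ or $\mathrm{Q}_8$ is faithful on $V_i$ and trivial on the other summands.

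The subgroup $Y=(A\cap M)Q/Q$ has index dividing $k$ in $M/Q$. As $k^s$ divides $|H|$, we obtain the last column below.
\[
\begin{array}{cccc}
t&|Z|&|H|&|Y|\\ \hline
7&2^3&2^{23}\cdot3^8\cdot7\ \text{ or }\ 2^{24}\cdot3^8\cdot7&\geqslant3^3\\
8&2^4&2^{30}\cdot3^9\cdot7&\geqslant3^4\\
4&3^2&2^{16}\cdot3^{13}&\geqslant2^7
\end{array}
\]
The projections of $Y$ to the $Y_i$ are isomorphic. They have order $3$ if $r=2$ and order at least $4$ if $r=3$, so each $V_i$ is an irreducible $Y$-module.

Group the $V_i$ according to their kernels in $Y$. The classes form an $A$-invariant partition, with parts of size $b$ say, and $|Y|\leqslant|Y_1|^{t/b}$. For $t=4$ this forces $b=1$. For $t=7$ or $8$ we have $7\nmid k$, so $A$ induces a $7$-cycle and is primitive on the factors. Again $b=1$.

The $V_i$ are thus pairwise non-isomorphic, and so $A$ is irreducible on $Q/Z$. Since $r^{4t}\nmid|H|$, we have $r^{2t}\nmid k$, and hence $A\cap Q\not\leqslant Z$. So $A$ has a chief factor of order $r^{2t}$. This number divides neither $|Z|$ nor $|H:Q|$, contradicting Lemma~\ref{chief}.
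\end{proof}

\subsection{Other maximal subgroups}

\begin{lemma}\label{l:V}
Under Hypothesis~\ref{hyp}, case {\rm(V)} is impossible.
\end{lemma}
\begin{proof}
{\bf Case 1: $F^*(H)=\A_5\times K$ with $K=\PSL_2(q)$.}
Here $|H:K|_p\leqslant f_p<q$. By Lemma~\ref{basic}(b), both $A\cap K$ and $B\cap K$ have order divisible by $p$. Lemma~\ref{psl2} now contradicts Lemma~\ref{chief}.

\smallskip\noindent{\bf Case 2: $F^*(H)=\A_5\times K$ with $K=\A_6$.}
The group $H$ induces all of $\Aut(\A_6)$ on $K$ \cite[Lemma 1.5]{LS90}, and $C_H(K)\leqslant\Sy_5$. By Lemma~\ref{chief}, the images $\ov A$ and $\ov B$ in $\Aut(\A_6)$ are core-free. By Lemma~\ref{basic}(b), $3$ divides $|A\cap K|$ and $|B\cap K|$.

One of the images, say $\ov B$, is not contained in $\Sy_6$, so it interchanges the two classes of elements of order $3$ in $K$. Then $B\cap K$ is a proper subgroup of $K$ of order divisible by $9$, so its Sylow $3$-subgroup is normal. Hence $|O_3(B)|\geqslant9$ and $5\nmid|\ov B|$.

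It follows that $15$ divides $|\ov A\cap\A_6|$. So $\ov A\cap\A_6\cong\A_5$, and this group equals its nontrivial normal subgroup $A\cap K$. Now $O_3(A)$ centralises $A\cap K$, and therefore centralises $K$. Thus $|O_3(A)|\leqslant3$, contradicting $A\cong B$.

\smallskip\noindent{\bf Case 3: $F^*(H)=M=K_1\times K_2$ with $K_i\cong\PSL_2(q)$.}
Here $H\cap\bG^\sigma\leqslant\PGL_2(q)^2$, the fixed points of the maximal subgroup $A_1A_1$ of $\bG$. By \cite[Table 10.1]{LS04}, we can number the factors so that the adjoint module has the same character as the sum of the Weyl modules with highest weights
\[
(2,8),\ (4,6),\ (6,4),\ (2,4),\ (4,2),\ (2,0),\ (0,2).
\]
We need two facts about fusion.
\begin{enumerate}[\rm(i)]
\item No element of order $p$ in $K_1$ is $L$-conjugate to an element of $M\setminus K_1$.
\item No involution in $K_2$ is $L$-conjugate to an element of $M\setminus K_2$.
\end{enumerate}
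For (i), the nontrivial unipotent elements of $K_1$ and $K_2$ lie in the classes $A_3+A_2+A_1$ and $A_4+A_2$, of dimensions $100$ and $106$ \cite{Lawther}. The class of a diagonal unipotent element contains the latter class in its closure. For (ii), the weights above show that involutions in $K_2$ have trace $5$, and that the other involutions of $M$ have trace $-7$. In particular, each $K_i$ is normal in $H$.

Put $A_0=O^{p'}(A\cap L)$ and $B_0=O^{p'}(B\cap L)=A_0^g$. These groups lie in $M$, and they are nontrivial by Lemma~\ref{basic}(b).

Suppose that $p$ divides one of $|A\cap K_1|$ and $|B\cap K_1|$. By (i) it divides both. By Lemma~\ref{psl2} we may assume that $A$ induces all inner automorphisms of $K_1$. Since $A\cap K_1\neq1$, we get $K_1\leqslant A_0$. Then $K_1^g=K_1$ by (i), contrary to Lemma~\ref{key}.

So $A\cap K_1$ and $B\cap K_1$ are $p'$-groups, and both $A_0$ and $B_0$ project nontrivially to $K_2$. By Lemma~\ref{psl2} we may assume that $A$ induces all inner automorphisms of $K_2$. Its normal subgroup $A_0$ then projects onto $K_2$.

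If $A_0\cap K_2\neq1$, then $K_2\leqslant A_0$, and (ii) gives $K_2^g=K_2$, contrary to Lemma~\ref{key}. Hence $A_0$ is a full diagonal subgroup. Its conjugate $B_0$ is neither $K_1$ nor $K_2$, by (i) and (ii), so it is diagonal as well. This contradicts Lemma~\ref{diag}.
\end{proof}

\begin{lemma}\label{l:VI}
Under Hypothesis~\ref{hyp}, case {\rm(VI)} is impossible.
\end{lemma}
\begin{proof}
Write $L_v=Q.S$, where $Q=O_r(L_v)$ and $(S,r)=(\SL_3(5),5)$ or $(\SL_5(2),2)$. By \cite{CLSS}, $S$ is irreducible on $Q/\Frat(Q)$, and also on $\Frat(Q)$ if that is nontrivial.

The maximal subgroups of $S$ of order divisible by $31$ are $31{:}3$ and $31{:}5$ respectively. So no proper subgroup of $S$ has order divisible by $2\cdot31$, respectively $7\cdot31$. In particular, no proper subgroup has $r$-power index. Since $k^2$ divides $|H|$ and $|H:L_v|\leqslant2$, it also follows that $A_1=A\cap L$ and $B_1=B\cap L=A_1^g$ both map onto $S$.

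Thus $O_r(A_1)=A_1\cap Q$ and $O_r(B_1)=B_1\cap Q$, and each of these is $1$, $\Frat(Q)$ or $Q$. They have the same order, so they coincide, and they are trivial by Lemma~\ref{key}.

Therefore $A_1\cong S$ and $k=|L_v:A_1|=|Q|$. The index $|A_1:A_1\cap B|$ divides $|A:A\cap B|=k$, a power of $r$, so it equals $1$. Hence $A_1=B_1=A_1^g$, contrary to Lemma~\ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L=E_7(q)$ or $E_8(q)$, and suppose that $s\geqslant2$, so that Hypothesis~\ref{hyp} holds. By Lemmas~\ref{l:par}--\ref{l:VI}, either $H$ lies in rows 4--8 of Table~\ref{t:many} and $s=2$, or case (VII) holds. In case (VII), Lemma~\ref{as} gives $s=2$. This proves the bound.

Rows 4--8 appear in Table~\ref{t:E78}. It remains to see which of the socles in Lemma~\ref{as} can occur in case (VII). For $E_7(q)$, the list of maximal subgroups in \cite[Theorem 1.1]{CravenE7} allows only $\A_6$, and $L_v=\M_{12}$ with $q=5$.

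For $E_8(q)$, suppose that $\Soc(H)\neq\A_6$. If $\Soc(H)$ is not of Lie type in characteristic $p$, then \cite[Theorem 0]{Litterick} leaves only $\M_{12}$ and $\Omega_8^+(2)$. By \cite[Theorem 8]{Litterick}, neither is the socle of a maximal subgroup of $G$. If $\Soc(H)$ is $\Sp_4(2^a)$ or $\POm_8^+(q_0)$ in characteristic $p$, then by \cite{CravenMR} the group $H$ arises from a closed subgroup of $\bG$ of positive dimension. By \cite{LS04,LSS}, the only such almost simple maximal subgroup has type $D_4(q^2)$, and this belongs to case (III). This proves (a).

Part (b) is quoted from \cite{CGP} and \cite[Section 3]{YC}, as explained in the introduction.
\end{proof}

\appendix
\section{Possible $2$-arc-transitive digraphs}

The two tables give necessary conditions only. We do not claim that any entry is realised by a digraph.

\begin{table}[ht]
\centering
\caption{The candidates for $L_v$ when $L=E_7(q)$ or $E_8(q)$.}\label{t:E78}
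\begin{tabular}{ll}
\toprule
$L$&$L_v$\\
\midrule
$E_7(q)$&$\M_{12}$, with $q=5$\\
&almost simple with socle $\A_6$\\
$E_8(q)$&almost simple with socle $\A_6$\\
&$(5,q-\epsilon).\PSL_5^\epsilon(q)^2.(5,q-\epsilon).4$\\
&$d^2.\POm_8^+(q)^2.d^2.(\Sy_3\times2)$\\
&${}^3\!D_4(q)^2.6$\\
&$\PSU_3(q^2)^2.8$\\
&$e^2.\PSL_3^\epsilon(q)^4.e^2.\GL_2(3)$\\
\bottomrule
\end{tabular}
\end{table}

\begin{table}[ht]
\centering
\caption{The candidates left by \cite{CGP,YC} for the other socles, as tabulated in \cite{CY}.}\label{t:other}
\begin{tabular}{lll}
\toprule
$L$&$L_v$&Conditions\\
\midrule
${}^3\!D_4(q)$&$(q^2+\epsilon q+1)^2{:}\SL_2(3)$&$q\geqslant4$\\
$G_2(q)$&$(\SL_2(q)\circ\SL_2(q)).2$&$q>19$ odd\\
&$\SL_2(q)\times\SL_2(q)$&$q\geqslant32$ even\\
&$(q+\epsilon)^2.\mathrm{D}_{12}$&$q=3^f>9$\\
${}^2\!F_4(q)$&${}^2\!B_2(q)\wr2$&$q\geqslant8$\\
&$(q+1)^2{:}\GL_2(3)$&$q\geqslant8$\\
&$(q+\epsilon\sqrt{2q}+1)^2{:}[96]$&$q\geqslant8$\\
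$F_4(q)$&$(\Sp_4(q)\times\Sp_4(q)).2$&\\
&$(\SL_3^\epsilon(q)\circ\SL_3^\epsilon(q)).e.2$&\\
&$(q^2+\epsilon q+1)^2.(3\times\SL_2(3))$&$q$ even\\
&$(q^2+1)^2.(\SL_2(3){:}4)$&$q>2$ even\\
&$(q-1)^4.W(F_4)$&$q>4$ even\\
$E_6^\epsilon(q)$&$(q^2+\epsilon q+1)^3/e.(3^{1+2}.\SL_2(3))$&\\
&$(q-\epsilon)^6/e.W(E_6)$&$q>3+\epsilon$\\
\bottomrule
\end{tabular}
\end{table}

\clearpage
\end{document}
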